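\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Tr}{\mathop{\rm Tr}}
\newcommand{\sect}[1]{\bigskip\noindent{\bf #1}\par\nobreak\medskip}
\newcommand{\concl}[2]{\medskip\noindent{\bf Conclusion #1.} {\it #2}\par\medskip}

\begin{document}

\begin{center}
{\Large About Higgs potentials, generalized curvatures\\[4pt] and loop corrections}\\[10pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The bosonic lagrangian of the Standard Model is known to be the square of the curvature of a generalized connection. We characterize the Yang--Mills--Higgs models with this property, for every compact group and every scalar representation. With $n\ge1$ doublets, $k$ real singlets and a flat vacuum, it holds for all potentials exactly when $n+k\le2$. We also determine when the effective lagrangian of the Standard Model is a function of the generalized curvature. This is true to all orders if the curvature of the vacuum carries hypercharge. Otherwise, and in particular in the original formalism, it is false at one loop.
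\end{abstract}

\sect{1. Introduction}

The reader we have in mind knows that Higgs and Yang--Mills fields can be gathered into a single connection, and would like to know how far this idea goes. Cammarata and Coquereaux \cite{CC}, following \cite{CL,CEV}, obtain the whole bosonic lagrangian of the Standard Model as the square of a generalized curvature ${\cal F}$. The coupling constants come from the choice of an invariant scalar product. They expect that many other models can be reached by modifying the formalism, and they ask whether the effective lagrangian can be written in terms of ${\cal F}$ at one loop and beyond. We answer three questions:
\begin{itemize}
\item Which Yang--Mills--Higgs lagrangians are squares of a curvature?
\item Which enlarged Higgs sectors can be reached, and does one have to leave the two-point space to reach them?
\item Does the description by ${\cal F}$ survive loop corrections?
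\end{itemize}

Section 3 gives a necessary and sufficient condition: the potential, counted from its minimum, must be a sum of squares of polynomials. There is no condition on the group or on the representation. Section 4 shows that, for the usual electroweak vacuum, the two-point space does everything that any other calculus with a flat vacuum can do. Sections 5 and 6 locate the boundary. The general two-doublet model and the general model with one real singlet are always reached, whereas every larger sector of doublets and singlets has an open set of exceptions. Section 7 settles the third question for all calculi at once; for the calculus of \cite{CC} the answer is no.

The constructions use only matrices. Each result is stated after its derivation, and earlier work is discussed in section 8.

\sect{2. What is a generalized curvature?}

We begin with the example to be generalized. Let $H$ be the Higgs doublet and $v=(0,1)^t$ its vacuum value, which fixes the unit of mass. Put $\tilde H=i\tau_2\bar H$ and $h=(\tilde H,H)$, so that $hh^\dagger=h^\dagger h=|H|^2$. Grade the $4\times4$ matrices by their left and right blocks and consider
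$$M(H)=\begin{pmatrix}0&h\\ h^\dagger&0\end{pmatrix},\qquad \eta=M(v)=\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$
Since $\eta^2=1$, the graded commutator $\delta=[\eta,\cdot\,]$ has square zero. The one-form $\omega=M-\eta$ has curvature $\delta\omega+\omega^2=|H|^2-1$, whose square is the Higgs potential. Up to factors of $i$, this is the construction of \cite{CEV,CC}.

A general {\it model} consists of a compact Lie group $G$, a real orthogonal representation $E$, and an invariant polynomial $V$ on $E$ of degree at most four, with a global minimum at some point $v$. Its euclidean lagrangian is
$${\cal L}=\tfrac14|F_{\mu\nu}|^2+\tfrac12|D_\mu\phi|^2+V(\phi).$$
The gauge couplings are contained in the norm on the Lie algebra.

A {\it calculus} for the model consists of the following data.
\begin{itemize}
\item A finite dimensional associative algebra $\Omega$ with unit, graded by $\Z$ or by $\Z_2$. In the second case degrees are read modulo 2.
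\item A graded derivation $\delta$ of degree one and an element $\Theta\in\Omega^2$, with $\delta^2=[\Theta,\cdot\,]$ and $\delta\Theta=0$.
\item A faithful smooth homomorphism $u$ from $G$ to the invertible elements of $\Omega^0$, and a real linear injection $\iota:E\to\Omega^1$, such that $\omega=\iota(\phi-v)$ transforms as a connection:
\begin{equation}\label{gauge}
u(g)\,\iota(\phi-v)\,u(g)^{-1}+u(g)\,\delta\big(u(g)^{-1}\big)=\iota(g\phi-v).
\end{equation}
\end{itemize}
The calculus is {\it flat} if $\Theta=0$. This is the ordinary case of a differential algebra. We allow $\Theta\ne0$ in order to cover Quillen's curvature \cite{Q}, and the term $p\,dp\,dp$ that appears in \cite{CC} when there are no right neutrinos.

The group acts on $\Omega$ by conjugation. Subtracting two instances of (\ref{gauge}) shows that $\iota$ is equivariant. In the graded tensor product of differential forms with $\Omega$, put ${\cal A}=dx^\mu u(A_\mu)+\omega$ and ${\cal F}=\Theta+(d+\delta){\cal A}+{\cal A}^2$. The coefficient of $dx^\mu$ in ${\cal F}$ is $\partial_\mu\omega+[u(A_\mu),\omega]-\delta u(A_\mu)$, which equals $\iota(D_\mu\phi)$ by the infinitesimal form of (\ref{gauge}). Therefore
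$${\cal F}=\tfrac12dx^\mu dx^\nu u(F_{\mu\nu})+dx^\mu\iota(D_\mu\phi)+Q(\phi),\qquad Q(\phi)=\Theta+\delta\omega+\omega^2 .$$
The map $Q$ is polynomial of degree at most two. It is equivariant, by (\ref{gauge}) and $\delta^2=[\Theta,\cdot\,]$. Since $Q(v)=\Theta$, the element $\Theta$ is the curvature of the vacuum.

As in \cite{CES,CC}, we allow all the constants compatible with gauge invariance. That is, we choose invariant non-negative quadratic forms $N_p$ on $\Omega^p$ and put
$$\|{\cal F}\|^2=\tfrac14N_0\big(u(F_{\mu\nu})\big)+\tfrac12N_1\big(\iota(D_\mu\phi)\big)+N_2\big(Q(\phi)\big),$$
with a sum over space-time indices. The model is a {\it square} if ${\cal L}+c=\|{\cal F}\|^2$ for some calculus, some $N_p$ and some constant $c$. It is a {\it flat square} if the calculus can be taken flat.

The two kinetic terms can always be matched. Indeed $u$ and $\iota$ are injective, and an invariant scalar product on an invariant subspace extends to the whole space because $G$ is compact. The only equation to solve is
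\begin{equation}\label{pot}
V+c=N_2(Q).
\end{equation}

All our calculi come from one recipe. Suppose that $M(\phi)\in\Omega^1$ is affine, injective and equivariant in $\phi$. Put
\begin{equation}\label{recipe}
\eta=M(v),\qquad\delta=[\eta,\cdot\,],\qquad\omega=M(\phi)-\eta,\qquad\Theta=\eta^2-\sigma,
\end{equation}
where $\sigma$ is a number, equal to zero in the $\Z$-graded case. The left side of (\ref{gauge}) is then $u(g)M(\phi)u(g)^{-1}-\eta$, so (\ref{gauge}) holds, and $Q=M^2-\sigma$.

\sect{3. The bosonic lagrangian of an arbitrary model}

If (\ref{pot}) holds, diagonalizing $N_2$ shows that $V+c$ is a sum of squares of real polynomials. In the flat case $Q(v)=0$, so $c=-V(v)$.

Conversely, suppose that $V+c=\sum_jq_j^2$. The $q_j$ have degree at most two, but need not have any invariance. Put $\hat E=\R\oplus E$ and $\hat\phi=(1,\phi)$. Then $q_j(\phi)=\ell_j(\hat\phi\otimes\hat\phi)$ for linear forms $\ell_j$ on the symmetric square of $\hat E$. Average the quadratic form $\sum\ell_j^2$ over $G$. Its value on $\hat\phi\otimes\hat\phi$ does not change, since $V$ is invariant. Dividing by its kernel, we obtain an orthogonal representation $W$ and an equivariant symmetric bilinear map $B:\hat E\times\hat E\to W$ such that
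$$V(\phi)+c=|B(\hat\phi,\hat\phi)|^2 .$$

We now make $B(\hat\phi,\hat\phi)$ into a curvature. Take three points $0,1,2$ in a row and attach to them the spaces
$${\cal H}_0=\C\oplus{\cal K},\qquad{\cal H}_1=\hat E\otimes\C,\qquad{\cal H}_2=W\otimes\C,$$
where ${\cal K}$ is any faithful unitary representation of $G$. Let $\Omega^p$ be the space of $3\times3$ block matrices whose non-zero blocks have $|i-j|=p$. To multiply an element of $\Omega^p$ by an element of $\Omega^q$, take the matrix product and keep the blocks with $|i-j|=p+q$. This product is associative, because $\Omega$ is the graded algebra associated with the filtration of matrices by $|i-j|\le p$. The group $G$ sits in $\Omega^0$.

Let $M(\phi)\in\Omega^1$ be the hermitian matrix whose lower blocks are
$$M_{10}(z,\psi)=z\hat\phi\quad(z\in\C,\ \psi\in{\cal K}),\qquad M_{21}(x)=B(\hat\phi,x).$$
It is affine, injective and equivariant, so (\ref{recipe}) applies. The curvature $Q=M^2$ consists of the block $(z,\psi)\mapsto zB(\hat\phi,\hat\phi)$ and its adjoint. It thus lies in a copy of $W$ inside $\Omega^2$. Taking for $N_2$ an extension of the scalar product of $W$, we obtain (\ref{pot}). Finally, if $c=-V(v)$, then $B(\hat v,\hat v)=0$ and $\Theta=\eta^2=0$.

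\concl{1}{A model is a flat square if and only if $V-V(v)$ is a sum of squares of polynomials. It is a square if and only if $V+c$ is a sum of squares for some $c$. In both cases a matrix calculus on three points suffices, with positive definite $N_0,N_1,N_2$.}

\sect{4. Two points are enough for the electroweak vacuum}

From now on $G=SU(3)\times SU(2)\times U(1)$. A doublet has the quantum numbers of $H$, and a singlet is real and neutral. We call a vacuum {\it standard} if only doublets and singlets have vacuum values, at least one doublet has one, and electric charge is unbroken. The other multiplets in $E$ are arbitrary.

After a unitary change of basis among the doublets, a shift of the singlets and a choice of unit, we can write $\phi=(H,\chi)\in\C^2\oplus E'$, with the vacuum orbit given by $|H|=1$, $\chi=0$. Let $\chi_a$ be orthonormal real coordinates on $E'$. A polynomial of degree at most two that vanishes on this orbit restricts, at $\chi=0$, to a multiple of $|H|^2-1$. It is therefore a combination of the real and imaginary parts of
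\begin{equation}\label{list}
|H|^2-1,\qquad\chi_a,\qquad H_i\chi_a,\qquad\chi_a\chi_b .
\end{equation}

We look for one connection on two points whose curvature contains the whole list. Consider the hermitian matrices
$$U=\begin{pmatrix}1&0&0\\0&0&h\\0&h^\dagger&0\end{pmatrix},\qquad J=\begin{pmatrix}0&\chi^t\\ \chi&0\end{pmatrix},\qquad\Phi=U\otimes1+1\otimes J .$$
Here $J$ acts on $\C\oplus(E'\otimes\C)$ and $U$ on $\C\oplus\C^2\oplus\C^2$. When $H\to e^{i\alpha}gH$ with $g\in SU(2)$, we let the group act on the latter space by $1\oplus g\oplus{\rm diag}(e^{i\alpha},e^{-i\alpha})$. Then $\Phi$ is equivariant. To make the action faithful, add a summand ${\cal K}$ on which $\Phi=1$. We have
$$\Phi^2-1=(U^2-1)\otimes1+2\,U\otimes J+1\otimes J^2 .$$
With respect to the blocks of $U$, the first diagonal block is $2J+J^2$, which contains $\chi_a$ and $\chi_a\chi_b$. The block $2h\otimes J$ contains $H_i\chi_a$. The second diagonal block is $|H|^2-1+J^2$. So the entries of $\Phi^2-1$ span the list (\ref{list}), and they vanish at $v$.

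Take a left and a right copy of the space on which $\Phi$ acts, and apply (\ref{recipe}) to $M=\left(\begin{smallmatrix}0&\Phi\\ \Phi&0\end{smallmatrix}\right)$ with $\sigma=1$. The calculus is flat. If the two copies are identified by the unitary matrix $\Phi(v)$, then $\eta=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. This is the calculus of section 2, with larger blocks.

Now suppose that $V-V(v)=\sum q_j^2$. Each $q_j$ vanishes on the vacuum orbit, so $q_j=\ell_j(Q)$ for a real linear form $\ell_j$. The average of $\sum\ell_j^2$ over $G$ is a form $N_2$ satisfying (\ref{pot}).

\concl{2}{If a model with a standard vacuum is a flat square in any calculus, it is a flat square in the two-point calculus above. The connection depends only on $E$ and $v$. All the coupling constants are in the forms $N_p$.}

\sect{5. How many Higgs fields? The sectors that always work}

We write $(n,k)$ for the sector with $n\ge1$ doublets and $k$ singlets. No discrete symmetry is assumed, and CP may be violated.

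Consider first $(1,1)$, which contains $(1,0)$. Then $V-V(v)=f(|H|^2,s)$, and $f(t^2,s)$ is a non-negative polynomial of degree at most four in two real variables. By Hilbert's theorem \cite{Hi}, every such polynomial is a sum of squares. Write these squares as $(a_j(t^2,s)+t\,b_j(s))^2$ and average over $t\to-t$. This gives
$$V-V(v)=\sum_ja_j(|H|^2,s)^2+\sum_j|b_j(s)H|^2,$$
which is a sum of squares in the components of the fields.

For $(2,0)$ we need two known facts about real quadratic forms $q,q'$.
\begin{itemize}
\item S-lemma \cite{PT}: if $q'$ takes a positive value, and $q\ge0$ wherever $q'\ge0$, then $q-\lambda q'$ is non-negative for some $\lambda\ge0$.
\item Yuan's lemma \cite{Y}: if $\max(q,q')\ge0$ everywhere, then some convex combination of $q$ and $q'$ is non-negative.
\end{itemize}
The invariants of two doublets are the polynomials in the hermitian matrix $K_{ab}=H_a^\dagger H_b$. With the Minkowski product defined by $K\cdot K=\det K$, the matrix $K$ ranges over the closed forward cone $C$ \cite{MMNN,Iv}. Let $K_*$ be its vacuum value, put $x=K-K_*$, and write
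$$V-V(v)=\ell(x)+q(x),$$
with $\ell$ linear and $q$ quadratic. Moving from $K_*$ along a direction in $C$, by a small and then by a large amount, shows that $\ell\ge0$ and $q\ge0$ on $C$. Hence $q(x)\ge0$ whenever $x\cdot x\ge0$. Rescaling $K_*$ shows that $\ell(K_*)=0$.

If $K_*$ is inside the cone, then $\ell=0$ and $q$ is non-negative, and we have a sum of squares. Otherwise $\det K_*=0$, and for every $\lambda$
\begin{equation}\label{two}
V-V(v)=\big[q(x)-\lambda\,x\cdot x\big]+\lambda\det K+\big[\ell(K)-2\lambda K_*\cdot K\big].
\end{equation}
Now $\det K=|\det(H_1,H_2)|^2$. Also, a linear form in $K$ that is non-negative on $C$ is a non-negative quadratic form in the fields. It is thus enough to find $\lambda\ge0$ such that the first bracket is non-negative for all $x$ and the last one is non-negative on $C$. If $K_*=0$, the S-lemma provides it.

There remains the physical case, where $K_*$ is a non-zero null vector. The cone is self-dual and $\ell(K_*)=0$, so $\ell(K)=2\zeta K_*\cdot K$ with $\zeta\ge0$. We need $0\le\lambda\le\zeta$. Let $y$ satisfy $y\cdot y<0$ and $K_*\cdot y\ne0$, and put
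$$t=-\frac{2K_*\cdot y}{y\cdot y},\qquad K=K_*+ty .$$
Then $K\cdot K=0$ and $K\cdot K_*=t\,K_*\cdot y>0$, so $K\in C$. At this point, (\ref{two}) with $\lambda=\zeta$ reads
$$0\le V-V(v)=t^2\big[q(y)-\zeta\,y\cdot y\big].$$
By continuity, $q(y)-\zeta\,y\cdot y\ge0$ for all spacelike $y$. For all other $y$ we know that $q(y)\ge0$. Yuan's lemma, applied to these two forms, gives $\lambda\in[0,\zeta]$ with $q(y)-\lambda\,y\cdot y\ge0$ for all $y$. So every model with $n+k\le2$ is a flat square.

If $\Theta\ne0$ is allowed, one more singlet can be added. Let $(n,k)$ be $(1,2)$ or $(2,1)$, and suppose that the quartic part $V_4$ is strictly positive away from the origin. So is $V_4-2\epsilon|\phi|^4$ for small $\epsilon>0$. Setting one singlet equal to 1 in this form gives a potential with $n+k=2$ and a positive minimum, hence a sum of squares. Restoring homogeneity, we see that $V_4-2\epsilon|\phi|^4$ is a sum of squares. Write the cubic part of $V$ as $\sum\phi_i\phi_j\ell_{ij}$, with $\ell_{ij}$ linear. Then
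$$V=\big(V_4-2\epsilon|\phi|^4\big)+\epsilon\sum_{i,j}\Big(\phi_i\phi_j+\frac{\ell_{ij}}{2\epsilon}\Big)^2+\epsilon\big(|\phi|^2-r\big)^2+p_r ,$$
where $p_r$ has degree two. Its quadratic part is $2\epsilon r|\phi|^2$ plus a fixed form, so it is positive definite for large $r$. For large $c$, the polynomial $p_r+c$ is then non-negative of degree two, and thus a sum of squares.

\concl{3}{For $n+k\le2$, every potential that has a minimum gives a flat square. When the vacuum is standard, the two-point calculus suffices. For $(1,2)$ and $(2,1)$, every potential with strictly positive quartic part gives a square.}

\sect{6. The larger sectors}

We now show that these lists are complete, even for well behaved potentials. Call $V$ {\it regular} if $V_4$ is strictly positive, the global minima form a single standard orbit, and all physical scalars have positive mass squared.

For sectors with singlets we start from the form of Choi and Lam \cite{ChL},
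$$w^4+x^2y^2+y^2z^2+z^2x^2-4xyzw .$$
It is non-negative by the inequality between arithmetic and geometric means. It is not a sum of squares. Indeed the quadratic forms to be squared could contain none of $x^2,y^2,z^2$, hence none of $xw,yw,zw$, and the remaining monomials cannot produce $xyzw$. The substitution $x=a+b$, $y=a-b$ makes it a function of $r_1=a^2$ and $r_2=b^2$:
\begin{equation}\label{cl}
P=w^4+(r_1-r_2)^2+2z^2(r_1+r_2)-4zw(r_1-r_2).
\end{equation}
Let $z,w$ be singlets, let $r_1=|H_1|^2$, and let $r_2$ be either $|H_2|^2$ or the square of a third singlet. We obtain non-negative quartic forms in the sectors $(2,2)$ and $(1,3)$. They are not sums of squares, since they restrict to the form of Choi and Lam on a linear subspace. Setting $w=1$ gives inhomogeneous examples in $(2,1)$ and $(1,2)$. All four vanish at the standard point $r_1=z=w=1$, $r_2=0$.

For $(3,0)$, put $r_a=|H_a|^2$ and $\xi=e^{i\pi/4}$, read indices modulo 3, and take
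\begin{equation}\label{three}
P=\sum_ar_a^2-2\sum_ar_ar_{a+1}+60\sum_a\Big[r_ar_{a+1}-\big({\rm Re}\,\xi H_a^\dagger H_{a+1}\big)^2\Big].
\end{equation}
It vanishes at the standard point $H_1=\xi H_2\neq0$, $H_3=0$.

Let us check that $P\ge0$. Each bracket is non-negative. For every $a$, the first two sums together equal $(r_{a+2}-r_a-r_{a+1})^2-4r_ar_{a+1}$. This settles the case where a doublet vanishes. Otherwise the $a$-th bracket is $r_ar_{a+1}\sin^2\theta_a$, where $\theta_a\in[0,\pi/2]$ is the angle between the real lines through $H_a$ and $\xi H_{a+1}$ in $\R^4$. The lines through $H_1,\ \xi H_2,\ \xi^2H_3,\ \xi^3H_1$ make successive angles $\theta_1,\theta_2,\theta_3$, and the first and last make the angle $\pi/4$. By the triangle inequality, some $\theta_a$ is at least $\pi/12$. Since $60\sin^2(\pi/12)=15(2-\sqrt3)>4$, we get $P\ge0$.

To see that $P$ is not a sum of squares, restrict it to $H_a=(0,z_a)^t$. The $a$-th bracket becomes $\frac12\big(|z_az_{a+1}|^2-{\rm Re}\,i\bar z_a^2z_{a+1}^2\big)$. Define a linear functional $\Lambda$ on quartic forms by
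$$\Lambda(|z_a|^4)=\sqrt3,\quad\Lambda(|z_az_{a+1}|^2)=1,\quad\Lambda(\bar z_a^2z_{a+1}^2)=-i,\quad\Lambda(z_a^2\bar z_{a+1}^2)=i,$$
and by zero on all other monomials. On the 21 quadratic monomials, the hermitian form $\Lambda(\bar pq)$ is block diagonal:
\begin{center}
\begin{tabular}{lcl}
monomials & blocks & eigenvalues\\ \hline
$|z_1|^2,|z_2|^2,|z_3|^2$ & 1 & $\sqrt3+2,\ \sqrt3-1,\ \sqrt3-1$\\
$z_1^2,z_2^2,z_3^2$, or their conjugates & 2 & $2\sqrt3,\ \sqrt3,\ 0$\\
$\bar z_az_{a+1},\ z_a\bar z_{a+1}$ & 3 & $2,\ 0$\\
$z_az_{a+1}$, or its conjugate & 6 & $1$
\end{tabular}
\end{center}
Thus $\Lambda$ is non-negative on squares. But it vanishes on the three brackets, so $\Lambda(P)=3\sqrt3-6<0$.

Every sector with $n+k\ge3$ contains $(3,0)$, $(2,1)$ or $(1,2)$. Every sector with $n\ge3$ or $n+k\ge4$ contains $(3,0)$, $(2,2)$ or $(1,3)$, where our example is homogeneous. Take the corresponding $P$, independent of the remaining fields. In the coordinates $(H,\chi)$ of section 4 attached to its standard zero, put
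$$V=P+\epsilon\big[(|H|^2-1)^2+|\chi|^2+|\chi|^4\big].$$
This potential is regular, with minimum zero. The sums of squares of degree at most four form a closed cone, because integration against a Gaussian bounds the Gram matrices along a convergent sequence. So $V$ is not a sum of squares for small $\epsilon>0$. In the homogeneous cases the same is true of $V_4$, and therefore of $V+c$ for every $c$.

These properties persist under small changes of all the couplings. The minimum value varies continuously, so the statements about squares persist. The minima stay near the old orbit. In the gauge $H=(0,t)^t$ with $t$ real, the potential remains strictly convex near $v$. It has a single minimum there, which is consequently fixed by the stabilizer of $v$. So regularity persists too.

\concl{4}{If $n+k\ge3$, there is a non-empty open set of regular potentials that give no flat square. If $n\ge3$ or $n+k\ge4$, there is a non-empty open set of regular potentials that give no square at all.}

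\sect{7. The effective lagrangian}

We return to the Standard Model, $E=\C^2$, and fix any calculus. We assume that the quark masses are non-zero and that the up and down mass spectra differ. Let $\Gamma[A,H]$ be the gauge invariant effective action of the background field method \cite{DDW}, at zero fermion fields. It is a formal series in the number of loops and in $A$ and $H-v$.

We say that $\Gamma$ is a {\it function of the curvature} if
\begin{equation}\label{S}
\Gamma[A,H]=S[A;DH,Q(H)]
\end{equation}
for some functional $S[A;X,Z]$. Here $X_\mu$ is a doublet, $Z$ takes values in $\Omega^2$, and $S$ is a formal series in $A$, $X$ and $Z-\Theta$. We require invariance under infinitesimal gauge transformations, including the constant ones that fix $\Theta$.

This covers every invariant lagrangian built from the components of ${\cal F}$ and their covariant derivatives that is smooth at the vacuum. It also covers non-local covariant form factors. The discrete covariant derivative $\delta+[\omega,\cdot\,]$ would add nothing. By the Bianchi identity it sends the components of ${\cal F}$ to zero or to space-time covariant derivatives of other components, and its commutator with $D_\mu$ is a bracket with $\iota(D_\mu H)$.

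\medskip
Suppose first that hypercharge rotations leave $\Theta$ fixed, and that (\ref{S}) holds. The constant hypercharge rotation sending $H$ to $-H$ fixes $A$ and $\Theta$ and reverses $X$. Hence $S[A;X,\Theta]$ is even in $X$. Now let $A$ be a pure gluon field and take $H=e^{i\alpha(x)}v$. Then
$$Q(H)=\Theta,\qquad D_\mu H=i(\partial_\mu\alpha)e^{i\alpha}v .$$
It follows that $\Gamma$ has no term linear in $\alpha$. In particular, the vertex joining the neutral Goldstone boson to two gluons must vanish.

At one loop this vertex comes only from quark triangles, since no other field couples both to $H$ and to gluons. It is finite, has no counterterm, and does not depend on the gauge fixing. The field $\alpha$ couples through $i\epsilon_qm_q\alpha\,\bar q\gamma_5q$, where $\epsilon_q=\pm1$ has opposite signs for up and down quarks. Take gluon momenta with $k_1^2=k_2^2=0$ and $s=(k_1+k_2)^2$ small. The classical pseudoscalar triangle \cite{St,Ad} gives a non-zero constant times $\delta^{ab}\epsilon^{\mu\nu\rho\sigma}k_{1\rho}k_{2\sigma}$ times
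$$\sum_q\epsilon_q\int_0^1\!dx\int_0^{1-x}\!dy\,\frac{m_q^2}{m_q^2-xys}=\sum_{j\ge0}\frac{(j!)^2}{(2j+2)!}\,s^j\sum_q\epsilon_q\,m_q^{-2j}.$$
The term $j=0$ cancels in each family. The whole series vanishes only if the numbers $m_q^{-2}$ have the same power sums for up and down quarks, that is, only if the two spectra coincide. So (\ref{S}) is false at one loop.

For a flat calculus the failure also shows in a measured quantity. All constant transformations now fix $\Theta$. Take $H=v$ and $A_\mu=iw_\mu\tau_a/2$, with $a=1$ or $a=3$. The quadratic part of $S[A;X,0]$ has an $AA$ term and an $XX$ term, each separately invariant, and no mixed term. The first is the same for both values of $a$, because $\tau_1$ and $\tau_3$ are conjugate. So is the second, because $\tau_1v$ and $\tau_3v$ lie on the same $SU(2)$ orbit. Thus (\ref{S}) would force $W^1$ and $W^3$ to have equal self-energies. Their difference at zero momentum gives the self-energy correction to the $\rho$ parameter, to which the third family of quarks contributes, without mixing \cite{Ve},
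$$\Delta\rho=\frac{3G_F}{8\sqrt2\,\pi^2}\Big(m_t^2+m_b^2-\frac{2m_t^2m_b^2}{m_t^2-m_b^2}\ln\frac{m_t^2}{m_b^2}\Big).$$
No function of the curvature of a flat calculus can reproduce this term.

\medskip
Suppose next that hypercharge rotations move $\Theta$. Write $Q=Q_0+Q_1+Q_2$, where $Q_0$ collects the constant and the $H\bar H$ terms, $Q_1$ the linear terms, and $Q_2$ the $HH$ and $\bar H\bar H$ terms. By equivariance, $Q_j$ is the projection of $Q$ on the part of $\Omega^2$ with hypercharge $\pm j$, and this projection commutes with $G$. By assumption $Q_1$ or $Q_2$ is non-zero.

Now $Q_1$ is an equivariant real linear function of $H$, and $Q_2$ is one of the symmetric matrix $HH^t$. Both representations are irreducible over $\R$, since hypercharge makes any invariant real subspace complex. A non-zero $Q_j$ therefore has an equivariant linear left inverse. We thus recover either $H$ or $HH^t$ linearly from $Q(H)$.

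In the second case one more step is needed. For a complex symmetric matrix $\Sigma$ near $vv^t$, let $p$ be the spectral projector of $\Sigma\Sigma^\dagger$ for its largest eigenvalue, which is simple. Then $p\Sigma p^t$ is symmetric of rank one, so it equals $RR^t$ for a unique $R$ near $v$. This $R$ is real analytic and infinitesimally equivariant in $\Sigma$, and $R=H$ when $\Sigma=HH^t$.

In both cases we have an analytic, infinitesimally equivariant function $R(Z)$, defined near $\Theta$, with $R(Q(H))=H$ near $v$. Then $S[A;X,Z]=\Gamma[A,R(Z)]$ satisfies (\ref{S}) at every loop order. The substitution is pointwise, so local terms remain local.

Such a calculus can also give the classical lagrangian. For $\kappa>0$,
$$\lambda(|H|^2-1)^2+\lambda\kappa(2+\kappa)=\lambda(|H|^2-1-\kappa)^2+2\lambda\kappa|H|^2 ,$$
and the construction of section 3, applied to these squares, has $Q_1\ne0$.

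\concl{5}{If the curvature $\Theta$ of the vacuum carries hypercharge, the effective action of the Standard Model is a function of the curvature to all orders. If it does not, this is already false at one loop. In particular it is false for every flat calculus. There are calculi, necessarily not flat, in which the classical lagrangian is a square and the effective action is a function of the curvature.}

\sect{8. Comments}

\begin{itemize}
\item Earlier answers to the first question. Iochum and Sch\"ucker \cite{IS} showed that Connes--Lott models form a small subset of the Yang--Mills--Higgs models, and gave necessary conditions. Finite spectral triples were classified in \cite{Kr,PS}. Wider classes of models were built from derivations \cite{DKM}, from several copies of space-time \cite{CFF} and from graded Lie algebras \cite{Wu}. These works fix a prescription and study what it produces. We know of no earlier necessary and sufficient condition for a given lagrangian when the calculus is left free, nor of an earlier form of Conclusion 2. The axioms with $\Theta\neq0$ are those of curved differential algebras \cite{Po}.

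\item The reach of Conclusion 4. Its proof uses only that the potential is the squared norm of a polynomial. It therefore applies to Connes--Lott models after removal of the junk. In the second open set $V_4$ itself is not a sum of squares. These potentials remain excluded if one adds a term linear in the curvature \cite{Si}, or takes the renormalizable part of the spectral action \cite{CCM}, whose quartic term is the trace of the fourth power of a hermitian matrix. The scalar content is kept fixed in these statements.

\item What is borrowed about positive polynomials. Averaging sums of squares over a group is standard \cite{GP}. The convex analysis behind (\ref{two}) is close to the description by Sturm and Zhang \cite{SZ} of quadratic functions that are non-negative under one quadratic and one linear constraint. The light cone picture comes from \cite{MMNN,Iv}, and Ivanov and Silva \cite{IvS} use the multiplier $\zeta$, which measures the charged Higgs mass, to recognize the global minimum. Abu-Ajamieh \cite{AA} uses sums of squares to certify the stability of particular three-doublet potentials. He also shows, by a linear functional, that a non-negative quartic can lack such a certificate, and we claim no priority for that phenomenon. What sections 5 and 6 add is the exact boundary in $(n,k)$ for the full potential, with open sets of regular exceptions, and its meaning for generalized connections.

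\item Degenerate scalar products. In section 4 the form $N_2$ may have a kernel. For a regular potential with $n+k\le2$ this can be avoided. Comparison near the vacuum orbit and at infinity shows that $V-V(v)-\epsilon\Tr Q^\dagger Q$ is non-negative for small $\epsilon$. Apply Conclusion 3 to it and add $\epsilon$ times the trace form to $N_2$.

\item Earlier work on loops. It was shown in \cite{AGM} that relations among the couplings are not stable under renormalization. That leaves the question of \cite{CC} open, since new couplings can be absorbed in the $N_p$. Van Nuland and van Suijlekom \cite{NS} write the one-loop counterterms of a matrix quantization of the spectral action in terms of universal Yang--Mills and Chern--Simons forms. Section 7 concerns instead the complete effective action of the four-dimensional theory, and its obstructions are finite terms. The two amplitudes used there are classical; to our knowledge their use as obstructions, and the criterion on $\Theta$, are new.

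\item Neutrinos. One can apply (\ref{recipe}) to the actual matrix of Yukawa couplings, with quark block $\Phi=(\tilde Hy_U,\,Hy_D)$ and a similar lepton block. Both $\Phi\Phi^\dagger$ and $\Phi^\dagger\Phi$ are unchanged under $H\to e^{i\alpha}H$. So the answer of section 7 is negative for all Yukawa matrices with different up and down spectra, with Dirac neutrinos or with no right neutrinos. This includes the variant of \cite{CC} with a projector. If one includes the antiparticles and a Majorana mass $m_R$, then $M^2$ acquires the block $\tilde Hy_\nu m_R$, as in \cite{CCM}. When $y_\nu m_R\ne0$ the answer becomes positive. This is not a prediction of Majorana masses, since it only says that $H$ can then be read off from the curvature.

\item Limits. The matrices of sections 3 and 4 act on auxiliary spaces, not on the physical fermions, and we obtain no relation among masses or couplings. For multiplets other than doublets and singlets, Conclusion 1 decides each model, but we have not listed the sectors where all potentials pass. Section 7 is perturbative and concerns the off-shell action in the usual fields.

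\item Final comment. Being the square of a curvature costs nothing in the Standard Model, in its extension by one real singlet and in the two-doublet model. With a flat vacuum it is a real restriction in every larger sector of doublets and singlets. In the Standard Model, the curvature describes the loop corrections only if the vacuum is not flat.
\end{itemize}

\begin{thebibliography}{99}
\bibitem{CC} G. Cammarata, R. Coquereaux, {\it Comments about Higgs fields, noncommutative geometry and the standard model}, hep-th/9505192.
\bibitem{CL} A. Connes, J. Lott, Nucl. Phys. Proc. Suppl. 18B (1990) 29.
\bibitem{CEV} R. Coquereaux, G. Esposito-Far\`ese, G. Vaillant, Nucl. Phys. B353 (1991) 689.
\bibitem{Q} D. Quillen, Topology 24 (1985) 89.
\bibitem{CES} R. Coquereaux, G. Esposito-Far\`ese, F. Scheck, Int. J. Mod. Phys. A7 (1992) 6555.
\bibitem{Hi} D. Hilbert, Math. Ann. 32 (1888) 342.
\bibitem{PT} I. P\'olik, T. Terlaky, SIAM Review 49 (2007) 371.
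\bibitem{Y} Y. Yuan, Math. Programming 47 (1990) 53.
\bibitem{MMNN} M. Maniatis, A. von Manteuffel, O. Nachtmann, F. Nagel, Eur. Phys. J. C48 (2006) 805.
\bibitem{Iv} I. P. Ivanov, Phys. Rev. D75 (2007) 035001.
\bibitem{ChL} M.-D. Choi, T.-Y. Lam, Math. Ann. 231 (1977) 1.
\bibitem{DDW} A. Denner, S. Dittmaier, G. Weiglein, Nucl. Phys. B440 (1995) 95.
\bibitem{St} J. Steinberger, Phys. Rev. 76 (1949) 1180.
\bibitem{Ad} S. L. Adler, Phys. Rev. 177 (1969) 2426.
\bibitem{Ve} M. Veltman, Nucl. Phys. B123 (1977) 89.
\bibitem{IS} B. Iochum, T. Sch\"ucker, {\it Yang--Mills--Higgs versus Connes--Lott}, hep-th/9501142.
\bibitem{Kr} T. Krajewski, J. Geom. Phys. 28 (1998) 1.
\bibitem{PS} M. Paschke, A. Sitarz, J. Math. Phys. 39 (1998) 6191.
\bibitem{DKM} M. Dubois-Violette, R. Kerner, J. Madore, J. Math. Phys. 31 (1990) 323.
\bibitem{CFF} A. H. Chamseddine, G. Felder, J. Fr\"ohlich, {\it Grand unification in non-commutative geometry}, hep-ph/9209224.
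\bibitem{Wu} R. Wulkenhaar, {\it The mathematical footing of non-associative geometry}, hep-th/9607094.
\bibitem{Po} L. Positselski, Funct. Anal. Appl. 27 (1993) 197.
\bibitem{Si} A. Sitarz, {\it Higgs mass and noncommutative geometry}, hep-th/9304005.
\bibitem{CCM} A. H. Chamseddine, A. Connes, M. Marcolli, Adv. Theor. Math. Phys. 11 (2007) 991.
\bibitem{GP} K. Gatermann, P. A. Parrilo, J. Pure Appl. Algebra 192 (2004) 95.
\bibitem{SZ} J. F. Sturm, S. Zhang, Math. Oper. Res. 28 (2003) 246.
\bibitem{IvS} I. P. Ivanov, J. P. Silva, {\it Tree-level metastability bounds for the most general two Higgs doublet model}, arXiv:1507.05100.
\bibitem{AA} F. Abu-Ajamieh, {\it Boundedness from below in the real Weinberg three-Higgs-doublet model}, arXiv:2611.01997; see also arXiv:2612.04443.
\bibitem{AGM} E. \'Alvarez, J. M. Gracia-Bond\'{\i}a, C. P. Mart\'{\i}n, {\it Parameter restrictions in a non-commutative geometry model do not survive standard quantum corrections}, hep-th/9302008.
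\bibitem{NS} T. D. H. van Nuland, W. D. van Suijlekom, {\it One-loop corrections to the spectral action}, arXiv:2107.08485.
\end{thebibliography}

\end{document}
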